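\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Limits on the Seeding of Primordial Perturbations in an Arbitrary Decelerated Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decaying sound speed can freeze vacuum fluctuations outside the Hubble radius without inflation. The known limits on the amplitude of this mechanism rely on power-law evolution. In this note we derive limits for arbitrary histories, including resonant ones, in terms of the rate at which the sound speed decays. For non-negative pressure and a sub-Planckian Hubble parameter, the curvature spectrum must fall below $10^{-14}$ somewhere between $10^{-3}$ and $3.1\,{\rm Mpc}^{-1}$, unless $c_s/(a^2\epsilon)$ decays over $2\times10^4$ times faster than the Hubble parameter. For a spectator field we bound the efolding number for any background and mass. We also show how the curvature bound can be evaded.
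\end{abstract}

\maketitle

\section{introduction}

The observed curvature perturbation is consistent with a smooth, nearly flat spectrum ${\cal P}_\zeta\simeq2\times10^{-9}$, from $k\simeq10^{-3}\,{\rm Mpc}^{-1}$ to a few ${\rm Mpc}^{-1}$ \cite{obs}. Inflation explains this spectrum. How strongly the spectrum points to inflation depends on what a decelerated expansion can produce.

Modes can freeze during a decelerated expansion if their dispersion relation is modified \cite{AP}. Piao \cite{Piao} studied a spectator field with $\omega=k^q/a^p$ in the background $a\sim t^n$, and found that a scale invariant spectrum covers
\be
{\cal N}=\sqrt{\Big(n-\frac13\Big)^2-\Big(\frac{2n}{3}\Big)^2\mu}\;\ln\frac{h_i}{h_e}
\label{piao}
\ee
efolds. Here $h$ is the Hubble parameter, $i$ and $e$ label the beginning and end of the generating phase, and $\mu=m_\varphi^2/h^2$ is constant. The same mechanism can act directly on the curvature perturbation $\zeta$, as in the tachyacoustic models \cite{tachy}.

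Geshnizjani, Kinney and Moradinezhad Dizgah \cite{GKM} showed that scale invariance in an expanding universe requires acceleration, a super-Planckian density or a superluminal sound speed. Ref.~\cite{GA} extended this to most powers of $k$. These arguments leave the superluminal option open. Joyce and Khoury \cite{JK} and Lin and Kinney \cite{LK} constrained it through the observed amplitude, as was done for tensor modes in Ref.~\cite{GK}. The strongest result, that of Ref.~\cite{LK}, is that tachyacoustic models must reach super-Planckian scales. It assumes that the scale factor and the sound speed are power laws, and its authors explicitly leave the general case open.

The general case has a real difficulty. An oscillating sound speed can amplify modes exponentially \cite{SSR}, so the background does not bound the spectrum at a given $k$. We will show that it does bound a harmonic mean of the spectrum over a wide band, however much resonance has occurred. The reason is that the reciprocal of the spectrum is a spectral density, to which the classical Chebyshev--Markov--Stieltjes inequalities \cite{Szego,KK} apply. Spectral methods have been used before to reconstruct inflation \cite{inv} and to bound graviton production \cite{AS}.

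In section II we express the spectrum as a spectral density and derive the inequalities we need. In section III we bound the amplitude of $\zeta$, extend Eq.~(\ref{piao}) to general histories, and give examples that test the assumptions. The last section discusses what remains possible.

\section{generation of spectrum in a general background}

We take a flat expanding universe and the dispersion relation
\be
\omega=c(t)\,\kappa(k),
\ee
where $c>0$, and $\kappa>0$ is continuous and strictly increasing. The physical frequency is $\Omega=\omega/a$. With conformal time $\eta$ and $dy=c\,d\eta$, as in Ref.~\cite{KP}, each mode will have the action
\be
S=\frac12\int dy\,Z\left(|\psi_y|^2-\kappa^2|\psi|^2\right).
\label{S}
\ee
A coordinate used as a subscript denotes a derivative. We assume that $Z$ is positive, continuous and piecewise $C^1$.

For the curvature perturbation we use the action of Einstein gravity \cite{GM} with $c_s=\omega/k$,
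\be
S=M^2\int d\eta\,a^2\epsilon\left(c_s^{-2}|\zeta_\eta|^2-k^2|\zeta|^2\right),
\label{Szeta}
\ee
where $M$ is the reduced Planck mass and $\epsilon=-\dot h/h^2>0$. This is Eq.~(\ref{S}) with
\be
\psi=k\zeta/\kappa,\qquad Z=2M^2a^2\epsilon/c .
\ee
For a spectator $\varphi$ with mass $m_\varphi(t)$, we suppose that $\ddot\chi+3h\dot\chi+m_\varphi^2\chi=0$ has a positive solution $\chi$. Up to a total derivative the action is then Eq.~(\ref{S}) with
\be
\psi=\varphi/\chi,\qquad Z=a^2\chi^2c .
\ee

The modes start at $t_i$ in the vacuum of Eq.~(\ref{S}),
\be
\psi=(2\kappa Z_i)^{-1/2},\qquad \psi_y=-i\kappa\psi ,
\ee
and the spectrum is read off at $t_f$. The Bunch--Davies state is the limit of early $t_i$. We measure time backwards by $r=y_f-y$, and continue $Z$ as the constant $Z_i$ for $r>r_i$. We also define
\be
x(r)=\int_0^r\frac{dr'}{Z}.
\ee

Let $U$ and $\Pi$ be the real solution of
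\be
U_r=\frac{\kappa\Pi}{Z},\quad \Pi_r=-\kappa ZU,\quad U(0)=0,\quad \Pi(0)=1 .
\label{UP}
\ee
Both $U$ and $\psi$ solve the mode equation, so $\kappa\psi\Pi-Z\psi_rU$ is constant. Comparing its values at $0$ and $r_i$ gives
\be
|\psi(t_f)|^2=\frac{\Pi_i^2+Z_i^2U_i^2}{2\kappa Z_i}.
\label{wr}
\ee

The function $\Pi$ is a generalized eigenfunction, with eigenvalue $\lambda=\kappa^2$, of $L=-Z\partial_rZ^{-1}\partial_r$. This operator acts in $L^2(dx)$ on the half line, with a Neumann condition at $r=0$. It is non-negative and has no bound states. For $r>r_i$, $\Pi$ is a sinusoid with squared amplitude $\Pi_i^2+Z_i^2U_i^2$, and the spectral density in $\kappa$ is $2Z_i/\pi$ divided by this number \cite{Tit}. Thus the transforms $\hat f=\int f\,\Pi\,dx$ of real functions obey
\be
\int\hat f\hat g\,d\sigma=\int fg\,dx,\qquad
d\sigma=\frac{d\kappa}{\pi\kappa|\psi(t_f)|^2}.
\label{pars}
\ee
A lower bound on the $\sigma$-measure of a band therefore limits the power in that band.

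Now fix $b>0$ and regard $D(\lambda)=\Pi(b)$ as a function of $\lambda$. It is entire of order $1/2$, so
\[
D(\lambda)=\prod_j(1-\lambda/\lambda_j),
\]
where $0<\lambda_1<\lambda_2<\dots$ are the eigenvalues of $L$ on $[0,b]$ with a Dirichlet condition at $b$. Let $e_j$ equal $\Pi$ at $\lambda=\lambda_j$ on $[0,b]$ and vanish elsewhere, and put $I_j=\int e_j^2dx$. Green's identity and Eq.~(\ref{pars}) give
\be
\ell_j\equiv\frac{\hat e_j}{I_j}=\frac{D(\lambda)}{D'(\lambda_j)(\lambda-\lambda_j)},\qquad
\int\ell_j\ell_l\,d\sigma=\frac{\delta_{jl}}{I_j}.
\label{orth}
\ee
The product formula shows that $\ell_1\ge1$ for $\lambda\le\lambda_1$. Hence $\sigma(\lambda\le\lambda_1)\le1/I_1$.

Lower bounds follow from Markov's interpolation argument, which we give in the present setting. For $J=1$ or $2$ let
\[
E(\lambda)=(\lambda_{J+1}-\lambda)\prod_{j>J+1}(1-\lambda/\lambda_j)^2 .
\]
For $\lambda<\lambda_{J+1}$, the function $1/E$ and all its derivatives are positive. Let $T$ be the polynomial of degree $2J-1$ that matches $1/E$ and its first derivative at $\lambda_1,\dots,\lambda_J$. The remainder formula gives $T\le1/E$ for $\lambda<\lambda_{J+1}$. The Newton coefficients of $T$ are positive, so $T>0$ for $\lambda\ge\lambda_J$. Thus $ET\le1$ below $\lambda_{J+1}$, and $ET\le0$ above it.

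The ratio $ET/D^2$ is rational and falls as $\lambda^{-2}$. It has double poles at $\lambda_1,\dots,\lambda_J$ and a simple pole at $\lambda_{J+1}$. Since $ET=1$ at $\lambda_1,\dots,\lambda_J$, partial fractions give
\[
ET=\sum_{j\le J}\ell_j^2+\sum_{j<l\le J+1}c_{jl}\,\ell_j\ell_l
\]
with constants $c_{jl}$. Integrating with Eq.~(\ref{orth}), we find $\sigma(\lambda<\lambda_{J+1})\ge\sum_{j\le J}1/I_j$. In particular,
\begin{align}
\sigma(\lambda<\lambda_2)&\ge1/I_1,\label{M1}\\
\sigma(\lambda_1<\lambda<\lambda_3)&\ge1/I_2.\label{M2}
\end{align}
The right sides involve only $r\le b$, so no earlier evolution can weaken them.

We will need two more standard tools. The first is the Pr\"ufer angle. For any constant $Q>0$ define a continuous $\theta$ by $\tan\theta=QU/\Pi$ and $\theta(0)=0$. Eq.~(\ref{UP}) gives
\be
\theta_r=\kappa\Big(\frac QZ\cos^2\theta+\frac ZQ\sin^2\theta\Big)\ge\kappa\min\Big(\frac QZ,\frac ZQ\Big).
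\label{pruf}
\ee
At the $j$th zero of $\Pi$ we have $\theta=(j-\frac12)\pi$ for every $Q$. If $b$ is this zero, then $\lambda_j=\kappa^2$.

The second is the weighted Hardy inequality \cite{Muck}. If $b'\ge b$ and $f(b')=0$, then
\be
\int_0^bf^2dx\le4\sup_{r\le b}\Big[x(r)\int_r^{b'}\!Z\,dr'\Big]\int_0^{b'}\!f_r^2\,dx .
\label{hardy}
\ee

\section{bounds on spectrum}

We consider a band $k_1\le k\le k_2$ and write $\kappa_{1,2}=\kappa(k_{1,2})$.

\subsection{curvature case}

Let $b$ be the second zero of $\Pi$ for $\kappa=\kappa_2$, and let $t_*$ be the time at $r=\min(b,r_i)$. Thus the shortest mode completes at most three quarters of a period after $t_*$. We make three assumptions.

(A) The band starts inside the sound horizon and ends outside it: $\Omega(k_1)\ge2\epsilon h$ at $t_i$, and $\Omega(k_2)\le\epsilon h$ at $t_f$.

(B) For some $\Gamma>0$ and all $t_*\le t\le t_f$,
\be
\frac{d}{dt}\ln\frac{a^2\epsilon}{c}\le\Gamma\epsilon h .
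\label{rate}
\ee

(C) $\kappa_2/\kappa_1\ge\sqrt{24\pi\gamma}$, where $\gamma=2\pi\Gamma+1$.

Condition (B) is one-sided. The sound speed may be arbitrarily large, may rise arbitrarily fast, and is unrestricted between $t_i$ and $t_*$. The scale invariant power-law models, $c_s\sim a^{-2\epsilon}$, have $\Gamma=2+2/\epsilon$.

We will prove that under (A)--(C) the spectrum ${\cal P}_\zeta=k^3|\zeta|^2/2\pi^2$ satisfies
\be
\frac1{\kappa_2^2}\int_{\kappa_1}^{\kappa_2}\frac{2\kappa\,d\kappa}{{\cal P}_\zeta}\ge\frac1{{\cal P}_*},\qquad
{\cal P}_*=\frac{3\gamma}{8\pi^2}\frac{k_2h_*}{a_*M^2}.
\label{main}
\ee
In particular, ${\cal P}_\zeta\le{\cal P}_*$ somewhere in the band.

Define $s=2M^2a/h$, continued as $s_i$ for $r>r_i$. Since $Z\,dy=2M^2a\epsilon\,dt$ and $\dot s=2M^2a(1+\epsilon)$, for $r\le r_i$ we have
\be
\int_r^{r_i}Z\,dr'\le s(r)-s_i,\qquad \frac{\kappa s}{Z}=\frac{\Omega}{\epsilon h}.
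\label{s}
\ee
The first relation does not involve the sound speed. It is through this relation that the background limits the amplitude.

First we show that
\be
\kappa_2s/Z\le\gamma\qquad(0\le r\le b).
\label{gam}
\ee
It suffices to treat a time $t$ between $t_*$ and $t_f$. Let $w=\int Z\,dy$, measured forward from $t$. Then $\Pi_{ww}+(\kappa_2/Z)^2\Pi=0$. Because $s$ increases, (B) gives $Z(w)\le Z(t)e^{\Gamma w/s(t)}$. If we replace $Z$ by this upper bound, the equation is solved by cylinder functions of order zero in
\[
\xi=\xi_0e^{-\Gamma w/s(t)},\qquad \xi_0=\frac{\kappa_2s(t)}{\Gamma Z(t)} .
\]
At $t_f$, (A) gives $\xi_f\le\kappa_2s_f/(\Gamma Z_f)\le1/\Gamma$. Consecutive zeros of a cylinder function of order zero are less than $\pi$ apart. If $\xi_0-\xi_f>2\pi$, one such function has three zeros in $(\xi_f,\xi_0)$. Sturm comparison then gives $\Pi$ two zeros in $(0,b)$, where it has only one. Hence $\xi_0\le2\pi+1/\Gamma$, which is Eq.~(\ref{gam}).

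Next fix $r\le b$ and take $Q=\kappa_2s(r)/\gamma$. By Eq.~(\ref{gam}), $Z\ge Q$ on $[0,r]$. Eq.~(\ref{pruf}) then gives $\kappa_2Qx(r)\le3\pi/2$, that is,
\be
\kappa_2^2\,x(r)s(r)\le B\equiv\frac{3\pi\gamma}{2}.
\label{xs}
\ee
The first eigenfunction obeys $0\le e_1\le1$, and so
\be
I_1\le x(b)\le\frac{B}{\kappa_2^2s_*}.
\label{I1}
\ee

By Eq.~(\ref{M1}) the measure below $\kappa_2$ is at least $1/I_1$. It remains to show that at most $1/(2I_1)$ lies below $\kappa_1$. Let $r_0=\max(b,r_i)$ and $b'=r_0+1/\kappa_1$. Eq.~(\ref{pruf}) with $Q=Z_i$, together with (C), gives $r_0-r_i\le3\pi/(2\kappa_2)\le1/\kappa_1$. Thus by (A),
\[
\int_{r_i}^{b'}Z\,dr\le\frac{2Z_i}{\kappa_1}\le s_i .
\]
With Eq.~(\ref{s}) this gives $\int_r^{b'}Z\,dr'\le s(r)$ for all $r\le b$.

Take any $f\in H^1(0,\infty)$, and replace it beyond $r_0$ by the linear function that runs from $f(r_0)$ to zero at $b'$. This piece contributes $\kappa_1f(r_0)^2/Z_i$ to $\int f_r^2dx$, which is at most $\int_{r_0}^\infty(f_r^2+\kappa_1^2f^2)dx$ for the original $f$. Eqs.~(\ref{hardy}) and (\ref{xs}) therefore apply with the constant $4B/\kappa_2^2$. Condition (C) reads $\kappa_2^2\ge16B\kappa_1^2$, so
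\be
\int_0^bf^2dx\le\frac1{4\kappa_1^2}\int_0^\infty(f_r^2+\kappa_1^2f^2)\,dx .
\label{form}
\ee

Taking $f=e_1$ gives $\lambda_1\ge3\kappa_1^2$, so that $\ell_1\ge1$ for $\kappa<\kappa_1$. Taking $f=(L+\kappa_1^2)^{-1}e_1$ and using the Schwarz inequality gives
\[
\langle e_1,(L+\kappa_1^2)^{-1}e_1\rangle\le\frac{I_1}{4\kappa_1^2}.
\]
It follows from Eq.~(\ref{pars}) that
\be
\sigma(\kappa<\kappa_1)\le\int\frac{2\kappa_1^2}{\lambda+\kappa_1^2}\,\ell_1^2\,d\sigma\le\frac1{2I_1}.
\ee
Combining this with Eqs.~(\ref{M1}) and (\ref{I1}), we obtain
\be
\int_{\kappa_1}^{\kappa_2}\frac{k\kappa\,d\kappa}{2\pi^3{\cal P}_\zeta}=\sigma(\kappa_1<\kappa<\kappa_2)\ge\frac{\kappa_2^2s_*}{2B}.
\ee
Since $k\le k_2$, Eq.~(\ref{main}) follows.

We now compare with observation. We assume that $t_f$ precedes nucleosynthesis, labelled $N$, and that $\zeta$ is conserved outside the horizon after $t_f$. Let $n\le1$ be the largest value of $1/\epsilon$ between $t_*$ and $t_N$. Since $d\ln(ah)/d\ln h=1-1/\epsilon$, we have $a_*h_*\ge a_Nh_N(h_*/h_N)^{1-n}$. Thus
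\be
\min{\cal P}_\zeta\le\frac{3\gamma}{8\pi^2}\frac{k_2}{a_Nh_N}\Big(\frac{h_*}{M}\Big)^{1+n}\Big(\frac{h_N}{M}\Big)^{1-n}.
\label{num}
\ee
At a temperature of $1$ MeV, $a_Nh_N>10^4\,{\rm Mpc}^{-1}$ and $h_N<2\times10^{-43}M$. Table I evaluates Eq.~(\ref{num}) for $\kappa=k$, $k_1=10^{-3}\,{\rm Mpc}^{-1}$ and $h_*\le M$. The entries also hold for $\kappa=k^q$ with $q>1$, where (C) is easier to meet.

\begin{table}[ht]
\begin{tabular}{ccccc}
\hline
$\Gamma$ & $k_2\,[{\rm Mpc}^{-1}]$ & $n=1/2$ & $n=2/3$ & excluded\\
\hline
$10$ & $0.07$ & $8\times10^{-27}$ & $1\times10^{-19}$ & $n\le0.90$\\
$100$ & $0.22$ & $3\times10^{-25}$ & $4\times10^{-18}$ & $n\le0.86$\\
$2\times10^4$ & $3.1$ & $7\times10^{-22}$ & $9\times10^{-15}$ & $n\le0.78$\\
\hline
\end{tabular}
\caption{Upper bounds on the minimum of ${\cal P}_\zeta$ in the band. The last column gives the histories for which the bound is below $10^{-9}$.}
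\end{table}

Non-negative pressure means $n\le2/3$. Every such history falls short of the observed amplitude by at least five orders of magnitude, even at $\Gamma=2\times10^4$.

The choice of this value of $\Gamma$ rests on an estimate, which is not part of the proof. A perturbation displaces the local clock by $\zeta/h$. For $\Gamma\gtrsim{\cal P}_\zeta^{-1/2}\simeq2\times10^4$, the coefficients of the action change by order one within this displacement, and linear theory is not expected to apply. Related limits on sharp features are discussed in Ref.~\cite{CBM}.

The range of $n$ close to $1$ can also be covered when $Z$ never decreases in time. We use Sonin's argument \cite{Szego}. Eq.~(\ref{UP}) gives $(\Pi^2+Z^2U^2)_r=(Z^2)_rU^2\le0$, so by Eq.~(\ref{wr})
\be
{\cal P}_\zeta(k)\le\frac{k\,\Omega_i}{8\pi^2\epsilon_ia_iM^2}\le\frac{k}{a_Nh_N}\frac{h_i\Omega_i}{8\pi^2M^2}
\label{mono}
\ee
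for every $k$, provided $\epsilon\ge1$ from $t_i$ to $t_N$. For the present horizon scale, $k\simeq2.3\times10^{-4}\,{\rm Mpc}^{-1}$, the right side is below $3\times10^{-10}\,h_i\Omega_i/M^2$. The observed amplitude then requires $h_i$ or $\Omega_i$ to exceed $M$.

\subsection{spectator case}

The amplitude of a spectator depends on how it is converted to $\zeta$, so here we bound the efolding number ${\cal N}=\ln(k_2/k_1)$. We take $\kappa=k^q$ with $q>0$. Now
\be
x(t)=\int_t^{t_f}\frac{dt'}{a^3\chi^2},
\ee
which is independent of the sound speed. The generating phase ends at some $t_e$ between $t_i$ and $t_f$. We assume the following.

(A$'$) The longest mode starts inside the sound horizon, and the shortest is frozen after $t_e$, in the sense that
\[
\kappa_1Z_ix_i\ge1,\qquad \kappa_2^2\int_0^{r_e}xZ\,dr\le\frac12 .
\]

(B$'$) For some $\Gamma'\ge0$, $Zx^{-\Gamma'}$ never decreases in time. This again limits only the decay of $c$.

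(C$'$) ${\cal P}_-\le{\cal P}_\varphi\le{\cal P}_+$ in the band.

With $B'=\frac{15}{2}\pi^2e\,(\Gamma'+1)$, we will prove
\be
e^{3{\cal N}}\le1+(4B')^{3/(2q)}B'^{5/2}\,\frac{{\cal P}_+}{{\cal P}_-}\,\frac{x_i}{x_e}.
\label{efold}
\ee

Normalize $\chi(t_f)=1$, so that $d\sigma=qk^2dk/(2\pi^3{\cal P}_\varphi)$. Define $k_0$ by $\kappa_0=2\sqrt{B'}\kappa_1$. If $k_0>k_2$, Eq.~(\ref{efold}) is immediate. Otherwise let $b$ be the third zero of $\Pi$ for $\kappa=\kappa_0$.

The function $U$ obeys $U_{xx}+\kappa_0^2Z^2U=0$ and has two zeros in $(0,b)$. By (B$'$), $Z\ge Z(x)/e$ on the interval of length $x/(\Gamma'+1)$ that ends at $x$. Sturm comparison with a sinusoid therefore gives
\be
\kappa_0Zx\le\gamma'\equiv3\pi e(\Gamma'+1)\qquad(0\le r\le b).
\label{gam2}
\ee
For fixed $r$ take $Q=\gamma'/(\kappa_0x(r))$, so that $Z\le Q$ on $[r,b]$. Since $\theta(b)=5\pi/2$, Eq.~(\ref{pruf}) gives
\be
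\kappa_0^2\,x(r)\int_r^bZ\,dr'\le\frac{5\pi\gamma'}{2}=B'.
\label{xm}
\ee
Eq.~(\ref{hardy}) with $b'=b$ now shows that $\lambda_1\ge\kappa_0^2/(4B')=\kappa_1^2$.

To bound $I_2$, let $r_1$ be the interior zero of $e_2$, and use Eq.~(\ref{UP}) at $\lambda=\lambda_2$. For $r<r_1$ we have $0\le e_2\le1$, so $U(r_1)\le\sqrt{\lambda_2}\,x(r_1)$. For $r_1<r<b$, $U$ decreases, and hence
\[
|e_2|\le\lambda_2\,x(r_1)\int_{r_1}^bZ\,dr\le B'.
\]
Thus $I_2\le B'^2x(b)$. If $b\le r_i$, then $x(b)\le x_i$. If $b>r_i$, Eq.~(\ref{gam2}) and (A$'$) give $x(b)\le\sqrt{B'}x_i/(5\pi)$. In both cases $x(b)\le\sqrt{B'}x_i/4$, and Eq.~(\ref{M2}) yields
\be
\frac{qk_0^3}{6\pi^3{\cal P}_-}\ge\sigma(\kappa_1<\kappa<\kappa_0)\ge\frac{4}{B'^{5/2}x_i}.
\label{low}
\ee

For $\kappa\le\kappa_2$, Eq.~(\ref{UP}) gives $\Pi\ge1-\kappa^2\int_0^rxZ\,dr'$ as long as $\Pi$ stays positive. So $\Pi\ge1/2$ on $[0,r_e]$ by (A$'$). The indicator function of this interval has $\hat f\ge x_e/2$ for these $\kappa$, and Eq.~(\ref{pars}) gives
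\be
\frac{q(k_2^3-k_1^3)}{6\pi^3{\cal P}_+}\le\sigma(\kappa<\kappa_2)\le\frac4{x_e}.
\label{up}
\ee
Dividing Eq.~(\ref{up}) by Eq.~(\ref{low}) proves Eq.~(\ref{efold}).

For a nearly flat spectrum we therefore have
\be
{\cal N}\le\frac13\ln\frac{x_i}{x_e}+{\rm const}.
\label{N}
\ee
The constant does not depend on the duration of the phase, and is about $8$ for $q=1$ and $\Gamma'=0$.

For $a\sim t^n$ and constant $\mu$ we can choose $a^3\chi^2\sim t^{1+\Delta}$, with $\Delta=\sqrt{(3n-1)^2-4n^2\mu}>0$. Then $x_i/x_e\simeq(h_i/h_e)^\Delta$ for $t_f\gg t_e$, and the first term of Eq.~(\ref{N}) is precisely Eq.~(\ref{piao}). Thus the coefficient $1/3$ is optimal. No other time dependence of the sound speed that obeys (B$'$) improves on the power law of Ref.~\cite{Piao} by more than a constant.

For a massless field, varying the equation of state does not help either. Suppose that $1\le1/n\le\epsilon\le\epsilon_1<3$ and that $a_f\ge ea_e$. With $\chi=1$, both $x_i$ and $x_e$ are then within constant factors of $1/(a^3h)$. Eq.~(\ref{N}) becomes ${\cal N}\le(n-\frac13)\ln(h_i/h_e)+{\rm const}$.

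\subsection{abrupt and resonant cases}

We now show that Eq.~(\ref{main}) needs both (B) and (C), and that their dependence on $\Gamma$ is optimal up to constants. We take $\kappa=k$ and a constant $\epsilon\ge1$.

Consider first the scale invariant solution $Z=A/y^2$ \cite{KP}, in the limit $y_i\to-\infty$, $y_f\to0$. Here ${\cal P}_\zeta=1/(4\pi^2A)$ and $\Pi=\sin(ky)/(ky)$, so $k_2|y_*|=2\pi$. Integrating $Z\,dy$ gives $A/|y|=\epsilon(s-s_0)/(1+\epsilon)$, with a free constant $s_0\ge0$. The left side of Eq.~(\ref{rate}), divided by $\epsilon h$, equals $2s|y|/A$ and does not increase with time. Thus $\Gamma=4\pi s_*/(k_2A)$ and
\be
{\cal P}_\zeta=\frac{\Gamma}{32\pi^3}\frac{k_2h_*}{a_*M^2}.
\ee
This is within a factor $260$ of ${\cal P}_*$ for all $\Gamma\ge2+2/\epsilon$. Raising $s_0$ lowers $h_*$ at fixed amplitude, but only by making the decay of $c_s$ more abrupt.

For the second example put $w=\epsilon s/(1+\epsilon)$ and $\tau=\ln(w/w_i)$. Let $Z=w/\nu(\tau)$, where $\nu$ has period one and
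\[
k^2\nu^2=V\equiv g\beta e^{-2\beta|\tau|},\qquad |\tau|\le\tfrac12 ,
\]
with $g\propto k^2$. Condition (B) holds with $\Gamma=2(1+\beta)$. Writing $Z\psi_y=\sqrt w\,f$, we find
\be
f_{\tau\tau}=\big(\tfrac14-V\big)f,\qquad
\psi=-\frac{f_\tau+f/2}{k^2\sqrt w}.
\label{hill}
\ee

Let $u$ and $v$ be the solutions with $(f,f_\tau)=(1,0)$ and $(0,1)$ at $\tau=0$, and suppose $1\le g\le\beta$. On $[0,\frac12]$ we have $\int V d\tau=g(1-e^{-\beta})/2$ and $\int\tau Vd\tau\le\delta/4$, where $\delta=g/\beta$. The Volterra form of Eq.~(\ref{hill}) has kernel $2\sinh[(\tau-\tau')/2]$. Gronwall's inequality, applied to $v/\tau$ and $u/(1+g\tau)$, gives $v=O(\tau)$ and then $u=1+O(g\tau)$. Substituting these back, at $\tau=\frac12$ we obtain
\begin{align*}
v&=2\sinh\tfrac14+O(\delta),\qquad v_\tau=\cosh\tfrac14+O(\delta),\\
u&=\cosh\tfrac14-g\left[\sinh\tfrac14+O(\delta)\right],\\
2u_\tau&=\sinh\tfrac14-g\left[\cosh\tfrac14+O(\delta)\right],
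\end{align*}
with absolute implied constants. Since $V$ is even, the transfer matrix from $\tau=-\frac12$ to $\frac12$ is
\[
\begin{pmatrix}uv_\tau+vu_\tau&2uv\\2u_\tau v_\tau&uv_\tau+vu_\tau\end{pmatrix}.
\]
For a large enough absolute constant $g_0$ and $g_0\le g\le\beta/g_0$, all its entries are negative and its diagonal entries are below $-2$.

Let the evolution run from $\tau=0$ to $\tau=J+\frac12$, so that (A) holds. The real part of the vacuum mode has $f\propto v$, and $|f_\tau+f/2|$ at least doubles in each period. Hence $s_f{\cal P}_\zeta$ grows at least as $4^J$ throughout the band. Also $v$ changes sign in every period, so by Sturm separation $t_*$ lies in the last three periods and $s_f{\cal P}_*$ stays bounded. Thus $\min{\cal P}_\zeta/{\cal P}_*$ is unbounded as $J$ increases, on a band with
\be
k_2/k_1=\sqrt\beta/g_0\sim\sqrt\Gamma .
\ee
Resonance can therefore lift a whole band of $\frac12\ln\Gamma+O(1)$ efolds arbitrarily far above ${\cal P}_*$. By Eq.~(\ref{main}) it cannot do so for a wider band.

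\section{summary and discussion}

We have bounded the spectrum seeded during a decelerated expansion without assuming power laws, an attractor, adiabatic evolution or a monotonic sound speed. Eq.~(\ref{main}) extends the super-Planckian problem of Ref.~\cite{LK} to general histories. For non-negative pressure, the superluminal option of Ref.~\cite{GKM} gives a smooth spectrum of the observed amplitude only if $h_*>M$ or $\Gamma>2\times10^4$. For a spectator, Eq.~(\ref{efold}) turns the efolding number of Ref.~\cite{Piao} into an upper bound valid for general backgrounds, masses and sound speeds.

Several possibilities remain. Eq.~(\ref{main}) controls a harmonic mean, so a spectrum with very deep troughs, too closely spaced to be resolved, could still have a large binned amplitude. Nearly coasting histories in which $Z$ is not monotonic are constrained but not excluded. For $n=1$ and $\Gamma=10$, Eq.~(\ref{num}) only requires $h_*>7\times10^{-3}M$. A spectator with a sufficiently tachyonic mass can make $x_i/x_e$ large, as in Ref.~\cite{Piao}.

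Finally, we have used linear theory, the vacuum state and, for $\zeta$, the action (\ref{Szeta}). An initial occupation number $n_k$ with random phases multiplies the spectrum by $1+2n_k$. A modification of gravity can change Eq.~(\ref{s}) and would need a separate analysis.

\end{document}
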